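\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diag}{\mathrm{diag}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\ot}{\otimes}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Short proofs of general Capelli-type identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC (2020): Primary: 17B35 Secondary: 15A15, 15A75, 05E10}

\begin{abstract}
Capelli-type identities extend the product formula for determinants to matrices whose entries do not commute. Jing, Liu and Zhang established a general identity of this kind for immanants, two identities of Turnbull type, and the two identities for antisymmetric matrices conjectured by Caracciolo, Sokal and Sportiello.

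We give short, self-contained proofs of all of them. The immanant identity telescopes after one use of the Leibniz rule; we also supply a hypothesis missing from part of its original statement. For the generalized Howe-Umeda-Kostant-Sahi identity we double the number of exterior variables. The two sides are then annihilated by the same $n$ elements and have the same leading term, which forces them to be equal. No Pfaffians or representation theory are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(x_{ij})$ be an $n\times n$ matrix of variables and let $D=(\partial/\partial x_{ij})$. Capelli \cite{C} found that
\begin{equation*}
\det\big(XD^t+\diag(n-1,\ldots,1,0)\big)=\det X\det D^t .
\end{equation*}
Here and below $\det M=\sum_{\si}\mathrm{sgn}(\si)M_{\si(1)1}\cdots M_{\si(n)n}$ is the column determinant, and $\per M$ is the same sum without signs.

Williamson \cite{W} and Okounkov \cite{O1,O2} passed from determinants to immanants, and further proofs of Okounkov's identities are due to Nazarov \cite{N} and Molev \cite{M}. Zaitsev \cite{Z} stated them as one universal matrix identity; see \cite{KM} for the equivalence of the two forms. Turnbull \cite{T} treated determinants of symmetric matrices and permanents of antisymmetric ones.

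Determinants of antisymmetric matrices have proved harder. For even $n$ and antisymmetric $X$ and $D$, Howe and Umeda \cite{HU} and Kostant and Sahi \cite{KS} showed by representation theory that Capelli's formula holds with the shift $\diag(n-2,\ldots,0,-1)$; see also \cite{KW}. Foata and Zeilberger \cite{FZ} asked for a combinatorial proof. Caracciolo, Sokal and Sportiello \cite[Conjectures 5.1 and 5.2]{CSS} conjectured that only one of the matrices has to be antisymmetric, and that there is a companion identity for odd $n$. Chervov \cite[Section 4.3.2]{Ch} reported that the Grassmann algebra methods of \cite{CFR} did not yield even the original identity, and asked for a simple direct argument.

Jing, Liu and Zhang \cite{JLZ} extended the identities of Williamson, Okounkov and Turnbull to commutation relations involving a matrix $H$, and proved both conjectures. Their proof of the conjectures, the only one we know, expands the determinant as a sum over partial matchings of the columns. The unwanted terms are then cancelled by means of a Laplace-type formula for Pfaffians.

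In this paper we reprove the five theorems of \cite{JLZ}. The chief simplification concerns the two conjectures, where we never expand the determinant. As in the exterior calculus of Noumi, Umeda and Wakayama \cite{NUW,U}, we write it as a product of $n$ one-forms. The new step is to regard the columns of $X$ and the columns of the shift as $2n$ \emph{independent} exterior variables. This makes room for an $(n+1)$-st factor, and that factor annihilates both sides of the identity. A comparison of leading terms finishes the even case. Each of the two odd cases comes down to a null vector of the antisymmetric matrix.

For the other identities the gain is more modest. Our proof of the immanant identity rests on the same commutator as those of \cite{M,JLZ}, but it needs neither the Young basis and branching rule of \cite{M} nor the averaging over a subgroup in \cite{JLZ}. Part of \cite[Theorem 2.1]{JLZ} is false as stated. We prove that part under an additional hypothesis and show that the hypothesis cannot be omitted (Remark \ref{r:counter}). The two Turnbull identities are handled together by the standard argument of \cite{U,CFR}.

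Section \ref{s:capelli} contains the identity for immanants and Section \ref{s:turnbull} the Turnbull identities. Section \ref{s:huks}, which can be read independently, proves the conjectures of \cite{CSS}. Throughout, $\cA$ is an associative unital algebra over $\mathbb C$.

\section{The Capelli identity for immanants}\label{s:capelli}

For a matrix $M$ over $\cA$, let $M_k$ denote $M$ acting on the $k$-th factor of an $r$-fold tensor product. For $\si\in\mathfrak S_r$, let $P^\si$ be the corresponding permutation of the factors, whatever their dimensions. If $i\neq k$, then $M_kP^{(k,i)}=P^{(k,i)}M_i$, and $M_kN_i=N_iM_k$ provided the entries of $M$ commute with those of $N$. Put
\begin{equation*}
z_k=\sum_{i<k}(i,k),\qquad z'_k=\sum_{i>k}(k,i),\qquad
\cE=\sum_{\si\in\mathfrak S_r}\si\ot P^\si .
\end{equation*}
The Jucys-Murphy elements $z_k$, $z_k'$ lie in a separate tensor factor $\mathbb C\mathfrak S_r$, so they commute with all $M_i$ and $P^\si$.

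Let $X\in\Mat_{n\times m}(\cA)$, $Y\in\Mat_{m\times s}(\cA)$ and $H\in\Mat_{n\times s}(\cA)$ satisfy
\begin{equation}\label{e:rel}
[Y_{kl},X_{ij}]=\delta_{jk}H_{il},\qquad\text{that is,}\qquad Y_1X_2-X_2Y_1=P^{(1,2)}H_1 .
\end{equation}
We consider two conditions.
\begin{itemize}
\item[(X)] The entries of $X$ commute with each other and, if $r>m=1$, with the entries of $H$.
\item[(Y)] The entries of $Y$ commute with each other and, if $r>m=1$, with the entries of $H$.
\end{itemize}

\begin{theorem}\label{t:capelli}
Assume \eqref{e:rel}. Under condition {\rm (X)} we have
\begin{equation}\label{e:left}
\cE\,(X_1Y_1-z'_1H_1)\cdots(X_rY_r-z'_rH_r)=\cE\,X_1\cdots X_rY_1\cdots Y_r
\end{equation}
in $\mathbb C\mathfrak S_r\ot\cA\ot\mathrm{Hom}((\mathbb C^s)^{\ot r},(\mathbb C^n)^{\ot r})$. Under condition {\rm (Y)} we have
\begin{equation}\label{e:right}
(X_1Y_1-z_1H_1)\cdots(X_rY_r-z_rH_r)\,\cE=X_1\cdots X_rY_1\cdots Y_r\,\cE .
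\end{equation}
If both conditions hold, these four expressions are equal.
\end{theorem}

\begin{proof}
Assume (X) and $r\geq2$, the case $r=1$ being trivial. The entries of $X$ commute with those of $H$ also when $m\geq2$. Indeed, as noted in \cite{JLZ}, $H_{kt}=[Y_{lt},X_{kl}]$ for every $l$, and $X_{ij}$ commutes with $Y_{lt}$ and $X_{kl}$ if $l\neq j$. The Leibniz rule therefore gives
\begin{equation}\label{e:leibniz}
\begin{aligned}
X_k[Y_k,X_{k+1}\cdots X_r]
&=\sum_{i>k}X_k\cdots X_{i-1}P^{(k,i)}H_kX_{i+1}\cdots X_r\\
&=\sum_{i>k}P^{(k,i)}H_kX_{k+1}\cdots X_r .
\end{aligned}
\end{equation}
Let $C_k=\cE\,(X_1Y_1-z'_1H_1)\cdots(X_{k-1}Y_{k-1}-z'_{k-1}H_{k-1})$. For $i>k$, the involution $(k,i)\ot P^{(k,i)}$ commutes with each bracket in $C_k$ and is absorbed by $\cE$. Hence $C_kP^{(k,i)}=C_k\,(k,i)$, and \eqref{e:leibniz} multiplied on the left by $C_k$ reads
\begin{equation*}
C_{k+1}X_{k+1}\cdots X_r=C_kX_k\cdots X_rY_k .
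\end{equation*}
Using this for $k=r,\ldots,1$ gives $C_{r+1}=\cE X_1\cdots X_rY_1\cdots Y_r$, which is \eqref{e:left}.

Under (Y), the triple $(Y^t,X^t,H^t)$ satisfies \eqref{e:rel} and (X) over the opposite algebra of $\cA$. Write \eqref{e:left} for this triple, and apply the map that transposes matrices and inverts the elements of $\mathfrak S_r$. This map reverses products and fixes $\cE$. Relabelling $k$ as $r+1-k$ then gives \eqref{e:right}.

Under both conditions, $X_1\cdots X_r$ and $Y_1\cdots Y_r$ commute with every $P^\si$, so the right sides of \eqref{e:left} and \eqref{e:right} agree.
\end{proof}

\begin{remark}\label{r:counter}
In \cite[Theorem 2.1]{JLZ} the equality of all four expressions is asserted under (X) alone, while the proof is written out for \eqref{e:left}. Neither half of (Y) can be omitted from that assertion, already for $r=2$.

If $X$ is an identity matrix and $H=0$, the right sides of \eqref{e:left} and \eqref{e:right} agree only if $Y_1Y_2=Y_2Y_1$, that is, only if the entries of $Y$ commute.

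For $n=m=s=1$, take $X=H=x$ and $Y=x\,d/dx$. Then \eqref{e:rel} and (X) hold. In the trivial representation of $\mathfrak S_2$, equation \eqref{e:right} would say $xY(xY-x)=x^2Y^2$. These two operators send the constant $1$ to $-x^2$ and $0$.
\end{remark}

\begin{remark}
As explained in \cite[Section 2]{JLZ}, for $H=I$ one recovers Williamson's identity \cite{W} from \eqref{e:left} by applying a representation of $\mathfrak S_r$, and Okounkov's identities \cite{O2} from \eqref{e:right} by taking matrix elements in the Young basis. Both (X) and (Y) hold in Okounkov's setting.
\end{remark}

\section{Identities of Turnbull type}\label{s:turnbull}

Fix $\ep=\pm1$, and let $T_r$ be the antisymmetrizer on $(\mathbb C^n)^{\ot r}$ if $\ep=1$ and the symmetrizer if $\ep=-1$. The two cases of the next theorem are \cite[Theorems 3.2 and 3.4]{JLZ}.

\begin{theorem}\label{t:turnbull}
Let $X\in\Mat_n(\cA)$ have commuting entries, with $X^t=\ep X$, and let $Y,H\in\Mat_{n\times m}(\cA)$ satisfy
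\begin{equation*}
[Y_{kl},X_{ij}]=\delta_{ik}H_{jl}+\ep\,\delta_{jk}H_{il}.
\end{equation*}
If $n=2$ or $3$, suppose also that the entries of $X$ commute with those of $H$. Then
\begin{equation}\label{e:turnbull}
T_r(X_1Y_1+(r-1)H_1)\cdots(X_{r-1}Y_{r-1}+H_{r-1})X_rY_r=T_rX_1\cdots X_rY_1\cdots Y_r .
\end{equation}
Moreover, for $r$-element sets $I$ of rows and $L$ of columns,
\begin{equation}\label{e:minors}
d\big((XY)_{IL}+H_{IL}\,\diag(r-1,\ldots,0)\big)=\sum_J\frac1{v(J)}\,d(X_{IJ})\,d(Y_{JL}).
\end{equation}
Here $d=\det$ if $\ep=1$ and $d=\per$ if $\ep=-1$, the sum is over $J=(j_1\leq\cdots\leq j_r)$, and $v(J)$ is the product of the factorials of the multiplicities in $J$. For $\ep=1$ only strictly increasing $J$ contribute.
\end{theorem}

\begin{proof}
If $n=1$, then $r=1$, $T_r=0$ or $X=0$, and there is nothing to prove. If $n\geq4$, choose $l\notin\{i,j,k\}$; then $X_{ij}$ commutes with $[Y_{lt},X_{kl}]=\ep H_{kt}$. So we may assume that the entries of $X$ commute with those of $H$.

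Adjoin to $\cA$ variables $e_1,\ldots,e_n$ that commute with $\cA$ and satisfy $e_ie_j=-\ep e_je_i$. Put
\begin{equation*}
\xi_j=\sum_ie_iX_{ij},\qquad\psi_l=\sum_ie_iH_{il},\qquad\zeta_l(u)=\sum_k\xi_kY_{kl}+u\psi_l .
\end{equation*}
Then $\xi_k\xi_j=-\ep\xi_j\xi_k$, $\psi_l\xi_j=-\ep\xi_j\psi_l$ and $[Y_{kl},\xi_j]=e_kH_{jl}+\ep\delta_{jk}\psi_l$. Also $\sum_k\xi_ke_k=0$, because $X^t=\ep X$. It follows that $\zeta_l(u+1)\xi_j=-\ep\,\xi_j\zeta_l(u)$, and hence
\begin{equation*}
\zeta_l(q)\,\xi_{j_1}\cdots\xi_{j_q}=(-\ep)^q\xi_{j_1}\cdots\xi_{j_q}\zeta_l(0)=\sum_k\xi_k\xi_{j_1}\cdots\xi_{j_q}Y_{kl}.
\end{equation*}
By induction on $r$,
\begin{equation*}
\zeta_{l_1}(r-1)\cdots\zeta_{l_r}(0)=\sum_{j_1,\ldots,j_r}\xi_{j_1}\cdots\xi_{j_r}Y_{j_1l_1}\cdots Y_{j_rl_r}.
\end{equation*}
The map $e_{i_1}\cdots e_{i_r}\mapsto T_r(e_{i_1}\ot\cdots\ot e_{i_r})$ turns this into column $(l_1,\ldots,l_r)$ of \eqref{e:turnbull}. To obtain \eqref{e:minors}, collect the rearrangements of each $J$ and compare the coefficients of $\prod_{i\in I}e_i$.
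\end{proof}

\section{Identities of Howe-Umeda-Kostant-Sahi type}\label{s:huks}

In this section $X,Y\in\Mat_n(\cA)$ each have commuting entries, $h\in\cA$ commutes with the entries of both, and
\begin{equation}\label{e:huksrel}
[Y_{kl},X_{ij}]=h(\delta_{jk}\delta_{il}-\delta_{ik}\delta_{jl}).
\end{equation}
The following statements are the two conjectures of \cite{CSS}, first proved in \cite[Theorems 4.1 and 4.2]{JLZ}.

\begin{theorem}\label{t:even}
If $n$ is even and $Y$ is antisymmetric, then
\begin{equation*}
\det\big(XY+h\,\diag(n-2,\ldots,0,-1)\big)=\det X\det Y .
\end{equation*}
\end{theorem}

\begin{theorem}\label{t:odd}
If $n$ is odd and at least one of $X$, $Y$ is antisymmetric, then
\begin{equation*}
\det\big(XY+h\,\diag(n-1,\ldots,1,0)\big)=\det X\det Y=0 .
\end{equation*}
\end{theorem}

The identity of \cite{HU,KS} is the case of Theorem \ref{t:even} in which $h=1$ and $X$ is antisymmetric as well.

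\subsection{Identities for one-forms}

Let $\Lambda_n$ be the exterior algebra on $e_1,\ldots,e_n$. In $\Lambda_n\ot\cA$ put $\xi_j=\sum_ie_iX_{ij}$ and $\psi_j=he_j$. These $2n$ elements anticommute, and by \eqref{e:huksrel}
\begin{equation}\label{e:R}
[Y_{kl},\xi_j]=\delta_{jk}\psi_l-\delta_{jl}\psi_k,\qquad[Y_{kl},\psi_j]=0 .
\end{equation}
Define
\begin{gather*}
\zeta_l(u)=\sum_k\xi_kY_{kl}+u\psi_l,\qquad\omega=\sum_k\xi_k\psi_k,\\
\Xi=\xi_1\cdots\xi_n,\qquad F(u)=\zeta_1(u+n-1)\cdots\zeta_{n-1}(u+1)\zeta_n(u).
\end{gather*}
Since $\zeta_l(u)=\sum_ie_i(XY+uhI)_{il}$, we have
\begin{equation*}
F(u)=e_1\cdots e_n\det\big(XY+h\,\diag(u+n-1,\ldots,u)\big),\qquad\Xi=e_1\cdots e_n\det X .
\end{equation*}
So Theorem \ref{t:even} says that $F(-1)=\Xi\det Y$, and Theorem \ref{t:odd} says that $F(0)=0$.

Part (b) of the next lemma is the analogue of a relation familiar from \cite{NUW,U}.

\begin{lemma}\label{l:forms}
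Let $\xi_j,\psi_j$ be anticommuting elements and $Y_{kl}$ commuting elements of any algebra, subject to \eqref{e:R}. Then
\begin{itemize}
\item[(a)] $\zeta_l(u+1)\xi_j=-\xi_j\zeta_l(u)-\delta_{jl}\,\omega$.
\end{itemize}
If $Y$ is antisymmetric, then also
\begin{itemize}
\item[(b)] the product $\zeta_{l_0}(u+q)\cdots\zeta_{l_{q-1}}(u+1)\zeta_{l_q}(u)$ is alternating in $l_0,\ldots,l_q$;
\item[(c)] $\zeta_l(n-1)\,\Xi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{e:R}, $\zeta_l(0)\xi_j=-\xi_j\zeta_l(0)+\xi_j\psi_l-\delta_{jl}\omega$. Add $(u+1)\psi_l\xi_j$ to both sides.

(b) It is enough to treat two adjacent factors. The $\psi$'s anticommute with the $\zeta$'s, so (a) gives
\begin{align*}
\zeta_l(u+1)\zeta_m(u)
&=-\sum_j\xi_j\zeta_l(u)Y_{jm}-\omega Y_{lm}-u\psi_m\zeta_l(u+1)\\
&=\sum_{j,k}\xi_k\xi_jY_{kl}Y_{jm}-\omega Y_{lm}
+u\big(\psi_l\zeta_m(0)-\psi_m\zeta_l(0)\big)+u(u+1)\psi_l\psi_m .
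\end{align*}
Each of the four terms changes sign when $l$ and $m$ are exchanged.

(c) As $\xi_k\Xi=0$ and $Y_{ll}=0$, we have $\zeta_l(0)\Xi=\sum_{k\neq l}\xi_k[Y_{kl},\Xi]$. By \eqref{e:R}, the commutator is the sum of two copies of $\Xi$, one with $\xi_k$ replaced by $\psi_l$ and one with $\xi_l$ replaced by $-\psi_k$. Left multiplication by $\xi_k$ turns the first into $-\psi_l\Xi$ and kills the second. Hence $\zeta_l(0)\Xi=-(n-1)\psi_l\Xi$.
\end{proof}

In $\Lambda_n\ot\cA$ part (c) carries no information, since all forms of degree $n+1$ vanish there. For antisymmetric $Y$ we therefore pass to an algebra in which the $\xi$'s and $\psi$'s are independent, keeping the same letters.

Let $\Lambda_{2n}$ be the exterior algebra on free generators $\xi_1,\ldots,\xi_n,\psi_1,\ldots,\psi_n$. Let $Y$ be the generic antisymmetric matrix, with entries in the polynomial ring $R=\mathbb C[Y_{kl}:k<l]$. The right sides of \eqref{e:R} define derivations $d_{kl}=-d_{lk}$ of $\Lambda_{2n}$. They commute, because a product of two of them kills every generator. We can thus form the skew polynomial ring
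\begin{equation*}
\cU=\Lambda_{2n}\ot R,\qquad Y_{kl}\,a=a\,Y_{kl}+d_{kl}(a)\quad(a\in\Lambda_{2n}).
\end{equation*}
It is a free right $R$-module, with the monomials in the $\xi$'s and $\psi$'s as a basis, and it is graded by the degree of these monomials. Lemma \ref{l:forms} holds in $\cU$. If the given matrix $Y\in\Mat_n(\cA)$ is antisymmetric, then by \eqref{e:R} there is a homomorphism $\cU\to\Lambda_n\ot\cA$ sending each generator to the element of the same name. In that case it suffices to prove our identities in $\cU$.

\subsection{Proof of Theorem \ref{t:even}}

We show that $G=F(-1)-\Xi\det Y$ is zero in $\cU$. First,
\begin{equation}\label{e:kill}
\zeta_l(n-1)\,G=0,\qquad 1\leq l\leq n .
\end{equation}
Indeed, $\zeta_l(n-1)\zeta_1(n-2)\cdots\zeta_n(-1)$ has a repeated index and vanishes by Lemma \ref{l:forms}(b), while $\zeta_l(n-1)\Xi=0$ by Lemma \ref{l:forms}(c).

Let $\cU_p$ be the $R$-span of the monomials containing at least $p$ of the $\psi$'s. Each $d_{kl}$ raises the number of $\psi$'s by one, so
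\begin{equation}\label{e:lead}
\zeta_l(u)\,w\equiv\sum_k\xi_k\,w\,Y_{kl}\pmod{\cU_{p+1}},\qquad w\in\cU_p .
\end{equation}
Applying this $n$ times with $p=0$ gives
\begin{equation*}
F(-1)\equiv\sum_{k_1,\ldots,k_n}\xi_{k_1}\cdots\xi_{k_n}Y_{k_11}\cdots Y_{k_nn}=\Xi\det Y\pmod{\cU_1}.
\end{equation*}
Thus every monomial of $G$ has degree $n$ and contains some $\psi$.

Suppose that $G\neq0$, and let $G_0$ be the sum of its terms with the fewest $\psi$'s. By \eqref{e:kill} and \eqref{e:lead},
\begin{equation*}
\sum_k\xi_k\,G_0\,Y_{kl}=0,\qquad1\leq l\leq n .
\end{equation*}
Multiplying on the right by the adjugate of $Y$, we get $\xi_kG_0\det Y=0$ for every $k$. Since $n$ is even, $\det Y$ is a nonzero element of the domain $R$, so $\xi_kG_0=0$ for every $k$. Hence each monomial of $G_0$ contains all of $\xi_1,\ldots,\xi_n$. It also contains a $\psi$, which is impossible in degree $n$. Therefore $G=0$. \qed

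\subsection{Proof of Theorem \ref{t:odd}}

An antisymmetric matrix of odd size with commuting entries has determinant zero, so $\det X\det Y=0$. It remains to show that $F(0)=0$.

\smallskip
(1) \emph{Let $Y$ be antisymmetric.} We work in $\cU$. As $\det Y=0$, there is a vector $v\in R^n$ with $Yv=0$ and some $v_m\neq0$. Then
\begin{equation*}
\sum_l\zeta_l(0)\,v_l=\sum_k\xi_k(Yv)_k=0 .
\end{equation*}
Multiply on the left by $\zeta_{l_1}(n-1)\cdots\zeta_{l_{n-1}}(1)$, where $l_1,\ldots,l_{n-1}$ are the indices other than $m$. By Lemma \ref{l:forms}(b) only the term $l=m$ survives, and it equals $\pm F(0)v_m$. Since $\cU$ is free over $R$, we conclude that $F(0)=0$.

\smallskip
(2) \emph{Let $X$ be antisymmetric.} We work in $\Lambda_n\ot\cA$. Let $W_d$ be the right $\cA$-span of the products $\omega^p\xi_{j_1}\cdots\xi_{j_q}$ with $2p+q=d$. Multiplying Lemma \ref{l:forms}(a) on the right by $\psi_j$ and summing over $j$ gives $\zeta_l(u+1)\omega=\omega\zeta_l(u-1)$. Hence
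\begin{equation*}
\zeta_l(d)\,\omega^p\xi_{j_1}\cdots\xi_{j_q}=\omega^p\zeta_l(q)\,\xi_{j_1}\cdots\xi_{j_q}.
\end{equation*}
By Lemma \ref{l:forms}(a) again, this is $\pm\omega^p\xi_{j_1}\cdots\xi_{j_q}\zeta_l(0)$ plus terms in which one $\xi$ is replaced by $\pm\omega$. So $\zeta_l(d)W_d\subset W_{d+1}$, and therefore $F(0)\in W_n$.

We claim that $W_n=0$. For $2p+q=n$ we have
\begin{equation*}
\omega^p\xi_{j_1}\cdots\xi_{j_q}=h^pf(X)\,e_1\cdots e_n,
\end{equation*}
where $f$ is a polynomial independent of $\cA$. It suffices to show that $f(X)=0$ for complex antisymmetric $X$, and for this we take $h=1$. Choose $v\neq0$ with $Xv=0$, so that also $v^tX=0$. Contraction with $v$, the antiderivation $e_i\mapsto v_i$, kills every $\xi_j$ and kills $\omega=\sum_{i,k}X_{ik}e_ie_k$. It therefore kills $f(X)e_1\cdots e_n$. It does not kill $e_1\cdots e_n$, so $f(X)=0$. \qed

\begin{remark}
Case (2) uses only part (a) of Lemma \ref{l:forms}, whose proof does not require the entries of $Y$ to commute. So for antisymmetric $X$, Theorem \ref{t:odd} holds without that assumption.
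\end{remark}

\end{document}
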